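\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\ind}{\mathbf 1}
\newcommand{\gep}{\varepsilon}
\newcommand{\gG}{\Gamma}
\newcommand{\gL}{\Lambda}
\newcommand{\Tm}{T_{\rm mix}}
\newcommand{\Tr}{T_{\rm rel}}

\title[Lifshitz--Slyozov law in dimension three]{Approximate Lifshitz--Slyozov law
for the three-dimensional Ising model near zero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Kawasaki dynamics for the three-dimensional Ising model in a box
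that exchanges spins with a ``plus'' reservoir. Let $\cT_+$ be the evaporation time
of a cube of ``minus'' spins of side $L$ surrounded by an ideal vapor. We prove that
$\cT_+$ is of order $e^{6\beta}L^3$, up to factors $\beta$ and $\log L$, whenever
$\frac12\log(30L)\le\beta\le L/18$. This is the exponent $3$ predicted by Lifshitz
and Slyozov. The upper bound holds for every initial shape, and also when the vapor
interacts. The dynamics is not monotone, and we replace comparison arguments by a
Hardy inequality, obtained by moving the edge of the highest terrace by one lattice
unit. The case of fixed $\beta$ and $L\to\infty$ is not covered.
\end{abstract}

\maketitle

\section{Introduction}

Two laws describe how a droplet of one phase of the Ising model disappears inside
the other. When spins flip individually, a droplet of size $L$ should live for a
time of order $L^2$ \cite{Lif}. When spins can only be exchanged, the content of the
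droplet has to be carried away by diffusion. Curvature then raises the density of
the nearby vapor by a relative amount $1/L$, which in dimension three produces an
outgoing flux of order one. The lifetime should thus be of order $L^3$. This is the
Lifshitz--Slyozov law \cite{LS}, on which the theory of Ostwald ripening is built
(see \cite{Bray}).

Much is known about the first law. At zero temperature the upper bound was proved
in \cite{FSS} for $d=2$, and up to logarithms in \cite{CMST} for $d=3$ and in
\cite{Lac} for $d\ge4$. The result of \cite{CMST} also covers $\beta\ge C\log L$.
At fixed temperature a polynomial bound was recently obtained for $d=2$ \cite{GG}.
All these proofs use the monotonicity of the Glauber dynamics.

The Kawasaki dynamics has no such property, and the results on it are of a different
kind. They concern slow relaxation with free boundary condition \cite{CCM},
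nucleation from a supersaturated vapor \cite{HOS,HNOS}, and the motion of a planar
droplet as $\beta\to\infty$ \cite{GL}. For the Cahn--Hilliard equation, one side of
the Lifshitz--Slyozov scaling was proved in \cite{KO}. We know of no earlier
determination of the exponent for the three-dimensional lattice gas.

Here we determine it in the temperature regime of \cite{CMST}. We do not follow the
shape of the droplet. We show instead that, whatever this shape is, energy is lost
at rate at least $e^{-6\beta}/(L\log L)$ in a spectral sense. Since the energy of
the cube is of order $L^2$, this gives the upper bound. It is enough to use one line
of the surface, the edge of the highest terrace, because in dimension three a line
of length $L$ has almost the same capacity as the whole droplet.

The tools are classical: paths with an injective encoding \cite{JS}, the flow given
by P\'olya's urn \cite{LP}, and Davies' perturbation method \cite{Dav}. Our
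contribution is the choice of the paths and the way their cost is shared between
parallel planes.

Our result falls short of the main open problem, which is the same law at fixed
temperature for arbitrarily large $L$. The obstacle is described in
Section~\ref{other}.

\section{Model and result}

\subsection{Definition of the model}

Let $L\ge2$, $N:=3L$, and
\[
 \gG:=\{1,\dots,L\}^3,\qquad \gL:=\{1-L,\dots,2L\}^3 .
\]
We identify a configuration with its set $A\subset\gL$ of minus spins, which we
also call particles. The spins interact inside a set $\Delta$, equal to either
$\gG$ or $\gL$. The choice $\Delta=\gL$ is the usual Ising model with plus boundary
condition. The choice $\Delta=\gG$ surrounds the droplet with an ideal vapor, in the
spirit of \cite{HOS}.

For $x\in\Delta$, let $n_A(x)$ be the number of neighbors of $x$ in $A\cap\Delta$.
For $x\notin\Delta$, set $n_A(x):=0$. Define
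\[
 H(A):=6|A|-\sum_{x\in A}n_A(x),\qquad \pi(A):=e^{-\beta H(A)},\qquad
 Z:=\sum_{A\subset\gL}\pi(A).
\]
When $A\subset\Delta$, $H(A)$ is the number of edges between $A$ and its
complement. In particular $H(\gG)=6L^2$. With $\gep:=e^{-2\beta}$ we have
\begin{equation}\label{add}
 \pi(\eta\cup\{x\})=\gep^{\,3-n_\eta(x)}\,\pi(\eta),\qquad x\in\gL\setminus\eta .
\end{equation}

The dynamics $(X_t)_{t\ge0}$ has one move for each edge $\{x,y\}$ with $x\in\gL$:
\begin{itemize}
\item if $y\in\gL$, the spins at $x$ and $y$ are exchanged;
\item if $y\notin\gL$, the spin at $x$ is flipped.
\end{itemize}
A move from $A$ to $B$ has the Metropolis rate $\min(1,\pi(B)/\pi(A))$. The number
of particles changes only at the boundary, and $\mu:=\pi/Z$ is reversible. We write
$\bP_A$ for the law of the process started from $A$, and set
\[
 \cT_+:=\inf\{t\ge0\ |\ X_t=\emptyset\}.
\]
We denote by $\Tr$ the inverse spectral gap and by $\Tm$ the worst-case mixing time
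in total variation. Below, $c$ and $C$ are positive absolute constants.

\begin{theorem}\label{main}
Assume that $e^{2\beta}\ge30L$.
\begin{itemize}
\item[(i)] For both choices of $\Delta$, every $A\subset\gL$ and every $s\ge0$,
\[
 \bP_A\big[\cT_+>Ce^{6\beta}\,(\beta H(A)+s)\,L\log L\big]\le2e^{-s}.
\]
\item[(ii)] If moreover $\Delta=\gG$ and $\beta\le L/18$, then
\[
 \bP_\gG\big[\cT_+\le10^{-4}\,e^{6\beta}L^3/\beta\big]\le2e^{-\beta L^2}.
\]
\end{itemize}
\end{theorem}

Take for instance $\Delta=\gG$ and $\beta=a\log L$ with $a>1/2$ fixed. Then,
starting from the cube, with probability tending to one,
\[
 c_a\,\frac{L^3}{\log L}\ \le\ e^{-6\beta}\,\cT_+\ \le\ C_a\,L^3(\log L)^2 .
\]
The factor $e^{6\beta}$ is the inverse density of the vapor.

\begin{cor}\label{gap}
If $e^{2\beta}\ge30L$, then $\Tr\le Ce^{6\beta}L\log L$ and
$\Tm\le C\beta e^{6\beta}L^4\log L$. Under the assumptions of
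Theorem~\ref{main}(ii), one also has $\Tr\ge ce^{6\beta}L/\beta^2$ and
$\Tm\ge ce^{6\beta}L^3/\beta$.
\end{cor}

\begin{rem}[about the temperature]\rm
Up to the constant $30$, our condition on $\beta$ is the one under which the
all-plus configuration is typical at equilibrium. We prove below that it implies
$\mu(\emptyset)\ge3/4$. On the other hand $H(A)\le6|A|$ gives
$\mu(\emptyset)\le(1+e^{-6\beta})^{-N^3}$, which tends to zero when
$e^{2\beta}/L\to0$.
\end{rem}

\section{Preparatory work}

\subsection{The Dirichlet form}

Let $\|\cdot\|$ be the norm of $\ell^2(\pi)$. For $\eta\subset\gL$ and
$x\notin\eta$, set $\eta^x:=\eta\cup\{x\}$ if $x\in\gL$, and $\eta^x:=\eta$
otherwise. Every move that changes the configuration joins $\eta^x$ to $\eta^y$,
where $\eta$ is the set of particles that stay in place. The Dirichlet form is
therefore
\begin{equation}\label{dir}
 \cE(f)=\sum_\eta\ \sum_{\{x,y\}}\min\big(\pi(\eta^x),\pi(\eta^y)\big)
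 \big(f(\eta^x)-f(\eta^y)\big)^2 ,
\end{equation}
where the second sum runs over the edges of $\Z^3$ with no endpoint in $\eta$.

Given $f$, define, with the same convention for the sum,
\[
 g_\eta(x):=f(\eta^x)-f(\eta),\qquad
 \cD_\eta:=\sum_{\{x,y\}}\big(g_\eta(x)-g_\eta(y)\big)^2 .
\]
The function $g_\eta$ vanishes outside $\gL$, and $\cD_\eta$ is its energy for the
simple random walk on the complement of $\eta$. By \eqref{add},
$\pi(\eta^x)\ge e^{-6\beta}\pi(\eta)$ for every $x$, so that
\begin{equation}\label{walk}
 \sum_\eta\pi(\eta)\,\cD_\eta\ \le\ e^{6\beta}\,\cE(f).
\end{equation}

\subsection{Main line of the proof}

The two halves of Theorem~\ref{main} come from the following statements, which are
proved in Sections~\ref{up} and~\ref{low}.

\begin{proposition}\label{hardy}
If $e^{2\beta}\ge30L$, then $Z\le4/3$, and every $f$ with $f(\emptyset)=0$ satisfies
\[
 \|f\|^2\le K\,\cE(f),\qquad K:=4N\,(5+2\log 2N)\,e^{6\beta}.
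\]
\end{proposition}

\begin{proposition}\label{slow}
If $\Delta=\gG$ and $0<\beta\le L/18$, then
\[
 \bP_\gG[X_t=\emptyset]\le e^{-\beta L^2}\qquad\text{for all }\
 t\le t_0:=10^{-4}e^{6\beta}L^3/\beta .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{gap}]
Let $Q_t$ be the semigroup of the process killed at $\cT_+$.
Proposition~\ref{hardy} says that its norm on $\ell^2(\pi)$ is at most $e^{-t/K}$.
Hence, for $A\ne\emptyset$,
\[
 \bP_A[\cT_+>t]=\frac{\langle\ind_{\{A\}},Q_t\ind\rangle_\pi}{\pi(A)}
 \le Z^{1/2}\,e^{\beta H(A)/2-t/K}.
\]
As $K\le Ce^{6\beta}L\log L$, this gives (i).

By the spectral theorem, $\bP_\emptyset[X_s=\emptyset]\ge\mu(\emptyset)\ge3/4$ for
all $s$. The strong Markov property then yields
$\bP_\gG[\cT_+\le t_0]\le\frac43\bP_\gG[X_{t_0}=\emptyset]$, and (ii) follows from
Proposition~\ref{slow}.

We turn to the corollary. The variance of $f$ is at most
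$\mu\big((f-f(\emptyset))^2\big)$, so $\Tr\le K$. The upper bound on $\Tm$ follows
from $H\le6N^3$ and the standard inequality
\begin{equation}\label{tv}
 \|\bP_A[X_t\in\cdot\,]-\mu\|_{\rm TV}\le\tfrac12\,\mu(A)^{-1/2}e^{-t/\Tr}.
\end{equation}
For $A=\gG$ and $t=t_0$, the left-hand side is at least
$3/4-e^{-\beta L^2}\ge1/2$. Thus $\Tm\ge t_0$, and \eqref{tv} gives
$t_0/\Tr\le3\beta L^2+1$.
\end{proof}

\subsection{The geometrical construction}

To prove Proposition~\ref{hardy} we join each nonempty configuration to one of lower
energy. The obvious choice is to erase the last row of the highest layer. It loses a
factor $L$, because a partly erased row does not reveal its original length. We
remove instead one particle from each of several consecutive rows, so that the
original configuration can be read off at every step.

We call $x_3$ the \emph{height} of $x$. Within a layer of constant height, a
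\emph{row} is a line on which $x_2$ is constant, and ``right'' means increasing
$x_1$. A site $u\in\gL$ is \emph{exposed} for $\eta$ if $\eta$ contains
\begin{itemize}
\item no site of height larger than $u_3$, and
\item no site $x$ with $x_3=u_3$, $x_1\ge u_1$ and $x_2\ge u_2$.
\end{itemize}
Let $W(\eta)$ be the set of exposed sites. Such a site is not in $\eta$, and its
only possible neighbors in $\eta$ are $u-e_1$, $u-e_2$ and $u-e_3$. In particular
$n_\eta(u)\le3$.

Let $A\neq\emptyset$, and let $S$ be its highest nonempty layer. Let $u^0$ be the
rightmost site of the nonempty row of $S$ with the largest $x_2$. Given
$u^0,\dots,u^i$, set
\[
 A_i:=A\setminus\{u^0,\dots,u^i\}.
\]
If $n_{A_i}(u^i)\le2$, we stop and set $m:=i$ and $\Phi(A):=A_m$. Otherwise we let
$u^{i+1}$ be the rightmost site of $S$ in the row that contains $u^i-e_2$.

\begin{lemma}\label{code}
The construction is well defined, and $m+1\le N$. For $0\le i\le m$,
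\begin{equation}\label{weight}
 u^i\in W(A_i),\qquad \pi(A)=\gep^{\,3-n_{A_i}(u^i)}\,\pi(A_i).
\end{equation}
Moreover the map $(A,i)\mapsto(A_i,u^i)$ is injective.
\end{lemma}

\begin{proof}
We show by induction that $u^0_1\le\dots\le u^i_1$ and that $u^i\in W(A_i)$. The
nonempty rows of $S$ with $x_2\ge u^i_2$ are those of $u^0,\dots,u^i$. After the
removal of these sites, the particles left in the row of $u^j$ satisfy
$x_1<u^j_1\le u^i_1$. Hence $u^i$ is exposed for $A_i$. If we do not stop at $i$,
then $n_{A_i}(u^i)=3$, which forces
\begin{equation}\label{three}
 u^i-e_1,\ u^i-e_2,\ u^i-e_3\ \in A_i .
\end{equation}
So the next row is nonempty and $u^{i+1}_1\ge u^i_1$. This completes the induction.
The sites $u^i$ lie in distinct rows, whence $m+1\le N$.

By \eqref{add}, the removal of $u^j$ does not change $\pi$ when $j<m$. Applying
\eqref{add} once more, to $u^i$, gives \eqref{weight}.

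For $j<i$, \eqref{three} shows that the row of $u^j$ is still nonempty in $A_i$,
with rightmost site $u^j-e_1$. We therefore recover $A$ from $(A_i,u^i)$ as follows.
In the layer of $u^i$, extend by one site to the right each nonempty row with
$x_2>u^i_2$, and then add $u^i$. The number of extended rows is $i$.
\end{proof}

\section{Proof of Proposition \ref{hardy}}\label{up}

Our assumption reads $\gep N\le1/10$. Write $W_k(\eta)$ for the set of
$u\in W(\eta)$ with $n_\eta(u)=k$. The next lemma bounds the number of places where
a path can end, and the cost of sending the removed particles to the reservoir.

\begin{lemma}\label{cost}
For every $\eta\subset\gL$,
\begin{align}
 \sum_{k=0}^2\gep^{3-k}\,|W_k(\eta)|&\le\frac14,\label{count}\\
 \sum_{u\in W(\eta)}\gep^{\,3-n_\eta(u)}\,g_\eta(u)^2
 &\le(5+2\log2N)\,\cD_\eta.\label{resist}
\end{align}
\end{lemma}

\begin{proof}
If $\eta$ is nonempty, let $z$ be the height of its highest layer. If $\eta$ is
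empty, only $W_0$ is nonempty.

A site of $W_1$ is adjacent to $\eta$, so its height is $z$ or $z+1$. A site $u$ of
$W_2\cup W_3$ has height $z$ and belongs to at least one of the sets
\[
 U_j:=\{u\in W(\eta)\ |\ u-e_j\in\eta\},\qquad j=1,2 .
\]
Two sites of $U_1$ cannot lie in the same row, since the left one would not be
exposed. Likewise, the sites of $U_2$ have distinct first coordinates. Consequently
$|W_0|\le N^3$, $|W_1|\le2N^2$ and $|W_2|\le2N$. The sum in \eqref{count} is thus at
most $10^{-3}+2\cdot10^{-2}+2\cdot10^{-1}<1/4$.

The vertical ray above an exposed site avoids $\eta$, and it leaves $\gL$ after at
most $N$ steps. Rays starting from the same height are disjoint. By the
Cauchy--Schwarz inequality, the exposed sites of any given height contribute at most
$N\cD_\eta$ to $\sum g_\eta(u)^2$. Hence
\begin{equation}\label{easy}
 \gep^3\sum_{u\in W_0}g_\eta(u)^2+\gep^2\sum_{u\in W_1}g_\eta(u)^2
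 \le(\gep^3N^2+2\gep^2N)\,\cD_\eta\le\cD_\eta .
\end{equation}

Now let $u\in U_1$. Consider the random path that goes from $u$ to $u+e_3$ and then
makes $2N$ steps according to P\'olya's urn. That is, from $u+e_3+ae_1+be_3$ it
moves by $e_1$ with probability $(a+1)/(a+b+2)$, and by $e_3$ otherwise. This path
avoids $\eta$, stays in the plane $\{x_2=u_2\}$, and ends outside $\gL$, where
$g_\eta=0$.

After $k$ urn steps the position is uniform on $k+1$ sites. Let $p_e$ be the
probability that the edge $e$ is used. For the edges available at the next step, the
$p_e$ sum to one and are at most $1/(k+1)$. Therefore
\[
 \sum_ep_e^2\le1+\sum_{k=0}^{2N-1}\frac1{k+1}\le2+\log2N .
\]
Write $\nabla_eg_\eta$ for the increment of $g_\eta$ along $e$. Averaging the
telescopic sum along the path gives $g_\eta(u)=-\sum_ep_e\nabla_eg_\eta$, and so
\[
 g_\eta(u)^2\le(2+\log2N)\sum_{e:\,p_e>0}(\nabla_eg_\eta)^2 .
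\]
Distinct sites of $U_1$ use distinct parallel planes. Summing over them,
\[
 \sum_{u\in U_1}g_\eta(u)^2\le(2+\log2N)\,\cD_\eta .
\]
The same bound holds for $U_2$, after exchanging $e_1$ and $e_2$. Together with
\eqref{easy}, this proves \eqref{resist}.
\end{proof}

We apply Lemma~\ref{code} with $i=m$, and then \eqref{count}. For every function
$h$ we obtain
\begin{equation}\label{contract}
 \sum_{A\ne\emptyset}\pi(A)\,h(\Phi(A))^2
 \le\sum_\eta\pi(\eta)h(\eta)^2\sum_{k=0}^2\gep^{3-k}|W_k(\eta)|
 \le\frac14\|h\|^2 .
\end{equation}
Taking $h=1$ gives $Z-1\le Z/4$, that is, $Z\le4/3$.

Next, $f(A)-f(\Phi(A))=\sum_{i=0}^mg_{A_i}(u^i)$. We use successively the
Cauchy--Schwarz inequality, Lemma~\ref{code}, \eqref{resist} and \eqref{walk}:
\begin{align*}
 \sum_{A\ne\emptyset}\pi(A)\big(f(A)-f(\Phi(A))\big)^2
 &\le N\sum_{A\ne\emptyset}\ \sum_{i=0}^m\pi(A)\,g_{A_i}(u^i)^2\\
 &\le N\sum_\eta\pi(\eta)\sum_{u\in W(\eta)}\gep^{\,3-n_\eta(u)}g_\eta(u)^2\\
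 &\le N(5+2\log2N)\,e^{6\beta}\,\cE(f)=\frac K4\,\cE(f).
\end{align*}
If $f(\emptyset)=0$, the triangle inequality and \eqref{contract} now give
\[
 \|f\|\le\tfrac12\|f\|+\tfrac12\sqrt{K\cE(f)},
\]
which is the desired bound.\qed

\section{Proof of Proposition \ref{slow}}\label{low}

In this section $\Delta=\gG$. Call an edge \emph{outer} if it meets $\gL$ and has no
endpoint in $\gG$. For an outer edge, the coefficient in \eqref{dir} is exactly
$e^{-6\beta}\pi(\eta)$.

Let $\delta(x)$ be the $\ell^\infty$ distance from $x$ to $\gG$, and define
\[
 \phi(x):=\min\Big(1,\frac{(L+1-\delta(x))_+}{L}\Big),\qquad
 F(A):=\sum_{x\in A}\phi(x).
\]
Then $F(\gG)=L^3$ and $F(\emptyset)=0$. Only the moves along outer edges change $F$,
and they change it by at most $1/L$. We first control the amount of vapor that is
available for these moves.

\begin{lemma}\label{vapor}
For a function $h$ and $x\notin\gG$, define $M(x)\ge0$ by
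$M(x)^2:=\sum_{\eta\not\ni x}\pi(\eta)h(\eta^x)^2$. Then
\[
 \sum_{x\in\gL\setminus\gG}M(x)^2\le54L^3\|h\|^2+2L^2e^{6\beta}\cE(h).
\]
\end{lemma}

\begin{proof}
Note that $M(x)=\|h\|$ for $x\notin\gL$. For an outer edge $e=\{x,y\}$, set
\[
 D_e:=\sum_{\eta\not\ni x,y}\pi(\eta)\big(h(\eta^x)-h(\eta^y)\big)^2 ,
\]
so that $\sum_eD_e\le e^{6\beta}\cE(h)$. We claim that, when $x\in\gL$,
\begin{equation}\label{step}
 M(x)\le M(y)+\sqrt{D_e}.
\end{equation}
For $y\notin\gL$ this is the triangle inequality. Suppose that $y\in\gL$. By
\eqref{add}, the terms of $M(x)^2$ with $y\in\eta$ have the same sum as the terms of
$M(y)^2$ with $x\in\eta$. In both cases the remaining terms are indexed by the sets
$\eta$ that contain neither $x$ nor $y$. The triangle inequality again gives
\eqref{step}.

Each $x\in\gL\setminus\gG$ has a coordinate outside $\{1,\dots,L\}$. Moving away
from $\gG$ in that direction, one leaves $\gL$ along a segment of at most $L$ outer
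edges. By \eqref{step}, $M(x)^2\le2\|h\|^2+2L\sum_eD_e$, where the sum runs over
this segment. Each edge belongs to at most $L$ segments, and $|\gL|=27L^3$. Summing
over $x$ proves the lemma.
\end{proof}

Set $\theta:=5\beta/L$. Since $\beta\le L/18$, we have $12\theta^2\le1$. Let
$\cE(\cdot,\cdot)$ be the bilinear form associated with \eqref{dir}. For real $a,b$
and $|s|\le1$,
\[
 (e^sa-b)(e^{-s}a-b)=(a-b)^2-2ab(\cosh s-1)\ge(a-b)^2-s^2(a^2+b^2).
\]
We apply this to each move, with $s$ equal to the increment of $\theta F$. There are
$54L^2$ edges leaving $\gL$, so Lemma~\ref{vapor} gives
\begin{align*}
 \cE(e^{\theta F}h,e^{-\theta F}h)
 &\ge\cE(h)-\frac{\theta^2e^{-6\beta}}{L^2}
 \Big(6\sum_{x\in\gL\setminus\gG}M(x)^2+54L^2\|h\|^2\Big)\\
 &\ge(1-12\theta^2)\,\cE(h)-378\,\theta^2Le^{-6\beta}\|h\|^2 .
\end{align*}

Consider $h_t(A):=e^{\theta F(A)}\bP_A[X_t=\emptyset]$. We have $\|h_0\|=1$ and
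\[
 \frac12\frac{d}{dt}\|h_t\|^2=-\cE(e^{\theta F}h_t,e^{-\theta F}h_t)
 \le378\,\theta^2Le^{-6\beta}\|h_t\|^2 .
\]
Hence $\|h_t\|\le\exp(378\,\theta^2Le^{-6\beta}t)$. On the other hand
$\|h_t\|\ge\pi(\gG)^{1/2}h_t(\gG)$, and $\pi(\gG)=e^{-6\beta L^2}$. It follows that
\[
 \bP_\gG[X_t=\emptyset]\le
 \exp\Big(3\beta L^2-5\beta L^2+9450\,\frac{\beta^2e^{-6\beta}\,t}{L}\Big).
\]
For $t\le t_0$, the last term in the exponent is at most $\beta L^2$.\qed

\section{Other dimensions and higher temperatures}\label{other}

We close with two comments, which are not used in the proofs.

The sharpness of the upper bound is special to low dimension. Our paths use a single
line of the surface, so they can only certify that energy is lost at a rate of order
$1/L$, in units of the vapor density. The Lifshitz--Slyozov law predicts the rate
$L^{d-4}$. The two agree for $d=3$, whereas for $d\ge4$ many lines would have to
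move simultaneously. The slicing argument of \cite{Lac} achieves this for the
Glauber dynamics, but it rests on monotonicity.

The condition on the temperature enters through \eqref{count}. The three terms of
that sum count the particles in the vapor, on a terrace and along a step. When
$e^{2\beta}\ll L$ these excitations are numerous, and removing one of them no longer
makes the droplet smaller. To reach fixed $\beta$ one would have to carry them along
with the moving step. One would also have to control the effective interaction that
they create between the highest step and the next one. We leave this question open.

\end{document}
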